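\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\mt}{\mathrm{MT}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\uone}{\underline{1}}

\begin{document}

\title{The $0$-PIM of a non-solvable restricted Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite-dimensional non-solvable restricted Lie algebra over a field
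of characteristic $p>0$, and let $\mt(L)$ be the largest dimension of a torus in
$L$. We prove that the projective cover of the trivial $L$-module has dimension at
most $2p^{\dim L-\mt(L)-1}$, and that this bound is attained for every $p$. It
follows that in odd characteristic this projective cover is induced from a torus
exactly for the solvable restricted Lie algebras. This settles the case $p=3$, left
open by Feldvoss, Siciliano, and Weigel. In characteristic two we attach a restricted
Lie algebra with maximal $0$-PIM to every finite additive subgroup of three-space.
\end{abstract}


\maketitle

\section*{Introduction}

The size of the projective cover of the trivial module says a good deal about the
structure of a finite group. Willems \cite{Wil} studied the groups for which this
module is as small as possible, and Malle and Weigel \cite{MW} showed that the groups
with this property at all primes are the solvable ones.

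The corresponding problem for a restricted Lie algebra $L$ over a field $\F$ of
characteristic $p$ was taken up by Feldvoss, Siciliano, and Weigel \cite{FSW}. The
projective cover $P_L(\F)$ of the trivial restricted module has dimension at most
$p^{\dim L-\mt(L)}$, where $\mt(L)$ is the largest dimension of a torus in $L$. In
case of equality $L$ is said to have \emph{maximal $0$-PIM}. Their main theorem
\cite[Theorem~6.3]{FSW} states that for $p>3$ this happens precisely when $L$ is
solvable. Its proof uses the classification of the simple Lie algebras of absolute
toral rank two, and for this reason the case $p=3$ was left open. For $p=2$ they gave
a counterexample, which Lancellotti and Weigel \cite{LW} extended to all restricted
Zassenhaus algebras $\fW(1;n)$, $n\ge2$.

The main result of the present paper is that in every characteristic a non-solvable
restricted Lie algebra $L$ satisfies
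$$\dim P_L(\F)\le\frac2p\cdot p^{\dim L-\mt(L)}\,.$$
More precisely, each non-solvable factor of a subnormal series contributes a factor
$2/p$, and the constant is optimal for every $p$ (see Theorem~\ref{main}). In
particular, maximal $0$-PIM is equivalent to solvability for all odd $p$ (see
Corollary~\ref{odd}). This equivalence is proved without any classification theorem.
The optimal constant requires only the list of simple Lie algebras of absolute toral
rank one, due to Premet \cite{Pr} and Skryabin \cite{Sk}.

The first section reduces the problem to a class of minimal non-solvable algebras,
which we call critical. In Section~2 we compute the dimension of the $0$-PIM for the
minimal $p$-envelope $\fB$ of the Block algebra of dimension $p^2-1$ (see
Proposition~\ref{block}). The next two sections show that for odd $p$ the only
critical algebras are $\fsl_2(\F)$ and $\fB$ (see Theorem~\ref{crit}). For $p>3$
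this could be extracted from the classification theory; the closest part of that
theory is the study of simple Lie algebras with solvable $1$-sections in \cite{Str}
and \cite{StrII}. Our argument is direct and includes $p=3$. In Section~3 we show that
in toral rank at least two the roots of a critical algebra $L$ are linear forms on
$L/[L,L]$. In Section~4 we follow these forms through one-parameter families of tori
and recover the multiplication of $L$ from its $p$-mapping. Section~5 contains the
proof of the main result. The last section gives a family of algebras with maximal
$0$-PIM in characteristic two that properly contains the Zassenhaus algebras (see
Theorem~\ref{two}). We do not determine all cases of equality in the bound above. In
particular, we do not classify the algebras with maximal $0$-PIM for $p=2$.

All Lie algebras and modules are finite-dimensional. Except in Section~5, the field
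$\F$ is algebraically closed and modules are restricted. We write $u(L)$ for the
restricted enveloping algebra, $P_L(M)$ for the projective cover of $M$, and $[M:S]$
for the multiplicity of $S$ as a composition factor of $M$. The $p$-subalgebra
generated by $x$ is $\langle x\rangle_p$, and $x_{\mathrm{ss}}$ is the semisimple part
of $x$. Standard facts on restricted Lie algebras can be found in \cite{SF} and
\cite[Chapter~1]{StrI}. Results of \cite{FSW} are numbered as in its arXiv version of
July 2014.

\section{The relative dimension of the $0$-PIM}

For a restricted Lie algebra $L$ put
$$\varrho(L):=\frac{\dim P_L(\F)}{p^{\dim L-\mt(L)}}\,.$$
Let $I$ be a $p$-ideal of $L$, and let $S$ be an irreducible $L/I$-module. By
\cite[Theorem~1.5]{FSW} and \cite[Lemma~1.2.6(2)]{StrI},
\begin{equation}\label{eq:fong}
\dim P_L(S)=\dim P_I(\F)\cdot\dim P_{L/I}(S)\,,\qquad\mt(L)=\mt(I)+\mt(L/I)\,.
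\end{equation}
The following lemma restates results of \cite{FSW} in terms of $\varrho$.

\begin{lem}\label{rho}
Let $L$ be a restricted Lie algebra.
\begin{enumerate}
\item[(1)] $\varrho(L)\le1$, and equality holds if $L$ is solvable.
\item[(2)] If $K$ is a $p$-subalgebra with $\mt(K)=\mt(L)$, then $\varrho(L)\le\varrho(K)$.
\item[(3)] If $I$ is a $p$-ideal, then $\varrho(L)=\varrho(I)\varrho(L/I)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Proposition~1.2 and Theorem~2.2]{FSW}. By
\cite[Proposition~1.1]{FSW}, $P_L(\F)$ is a direct summand of the module induced from
$P_K(\F)$, and this gives (2). Part (3) follows from \eqref{eq:fong}.
\end{proof}

We call $L$ \emph{critical} if it is non-abelian, has no non-zero proper $p$-ideal,
and every proper $p$-subalgebra $K$ with $\mt(K)=\mt(L)$ is solvable. In this case $L$
has trivial center, $[L,L]$ is simple, and $L$ is a minimal $p$-envelope of $[L,L]$
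(see \cite[Lemma~6.2]{FSW}).

\begin{lem}\label{red}
If $L$ is not solvable, then $\varrho(L)\le\varrho(C)$ for some critical restricted
Lie algebra $C$.
\end{lem}

\begin{proof}
Suppose that $L$ is not critical. If it has a non-zero proper $p$-ideal $I$, then $I$
or $L/I$ is not solvable. Otherwise it has a non-solvable proper $p$-subalgebra $K$
with $\mt(K)=\mt(L)$. In both cases Lemma~\ref{rho} and induction on $\dim L$ apply.
\end{proof}

\section{Coinduced modules and the Block algebra}

Let $\Gamma$ be an elementary abelian $p$-group of rank $r$, and let $\F[\Gamma]$ be
its group algebra, with basis $\{e^\gamma\mid\gamma\in\Gamma\}$ and augmentation ideal
$\fm$. Put $T:=\Hom(\Gamma,\F)$, so that $\Gamma\subseteq T^*=\F\otimes_{\F_p}\Gamma$.
Via $t(e^\gamma):=\gamma(t)e^\gamma$ the space $T$ is a torus of the Jacobson-Witt
algebra $\Der(\F[\Gamma])=\bigoplus_\gamma e^\gamma T$, and
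\begin{equation}\label{eq:witt}
[e^\gamma t,e^\delta t']=e^{\gamma+\delta}\bigl(\delta(t)t'-\gamma(t')t\bigr)\,,
\qquad(e^\gamma t)^{[p]}\in T\,.
\end{equation}

Let $L$ be a subalgebra of $\Der(\F[\Gamma])$ containing $T$. It is spanned by elements
$e^\gamma t$, and so it is a $p$-subalgebra. The stabilizer $Q$ of $\fm$ in $L$ is the
span of the elements $(e^\gamma-1)t$ with $e^\gamma t\in L$, and $L=Q\oplus T$. We
identify $\fm/\fm^2$ with $T^*$ by $e^\delta-1\mapsto\delta$. Then $(e^\gamma-1)t$ acts
on $T^*$ by $v\mapsto v(t)\gamma$. Since $\fm$ is nilpotent, an element of $Q$ acting
nilpotently on $T^*$ is $p$-nilpotent.

For a $Q$-module $V$ consider the coinduced module $M(V):=\Hom_{u(Q)}(u(L),V)$; this
is a version of the mixed products of Shen \cite{Sh}. The functor $M$ is exact. As
$u(L)=u(Q)\otimes u(T)$, evaluation at $1$ is a $Q$-module homomorphism $M(V)\to V$
that is bijective on the $T$-weight space of each weight $\mu\in\Gamma$. Denote by
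$e^\mu\otimes v$ the vector of weight $\mu$ that is mapped to $v$. Writing
$e^\gamma t=t+(e^\gamma-1)t$, we obtain
\begin{equation}\label{eq:tensor}
e^\gamma t\cdot(e^\mu\otimes v)=e^{\mu+\gamma}\otimes\bigl(\mu(t)v+((e^\gamma-1)t)\cdot v\bigr)\,.
\end{equation}
For an irreducible module $S$ of any restricted Lie algebra $K$ one has
$$[u(K)^*:S]=\dim\Hom_K(P_K(S),u(K)^*)=\dim P_K(S)\,.$$
Since $M(u(Q)^*)\cong u(L)^*$, it follows that
\begin{equation}\label{eq:count}
\dim P_L(\F)=\sum_V\dim P_Q(V)\cdot[M(V):\F]\,,
\end{equation}
where $V$ runs through the irreducible $Q$-modules up to isomorphism. The next lemma
comes from the de Rham complex of $\F[\Gamma]$.

\begin{lem}\label{derham}
If $V$ is a subquotient of the $Q$-module $\Lambda^iT^*$, then $[M(V):\F]=\dim V$.
\end{lem}

\begin{proof}
For every $Q$-module $V$ one has $[M(V):\F]\le\dim M(V)^T=\dim V$, and both sides are
additive on short exact sequences. So we may assume that $V=\Lambda^iT^*$. Here
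$(e^\gamma-1)t$ acts as $\gamma\wedge\iota_t$, where $\iota_t$ is the contraction with
$t$, and
$$(\mu(t)+\gamma\wedge\iota_t)(\mu\wedge w)=(\mu+\gamma)\wedge(\mu(t)w+\gamma\wedge\iota_tw)\,.$$
By \eqref{eq:tensor}, $B:=\bigoplus_\mu e^\mu\otimes(\mu\wedge\Lambda^{i-1}T^*)$ is a
submodule, where $\Lambda^{-1}T^*:=0$. Moreover, $L\cdot(e^0\otimes V)\subseteq B$ and
$B^T=0$. Hence $e^0\otimes V$ embeds into $M(V)/B$ as a trivial submodule.
\end{proof}

Now let $r=2$, and put
$$\fB:=T\oplus\bigoplus_{\gamma\ne0}e^\gamma\Ker\gamma\,.$$
Fix a non-zero alternating $\F_p$-bilinear form $\det$ on $\Gamma$, define $t_\gamma\in T$
by $\delta(t_\gamma)=\det(\gamma,\delta)$, and set $e_\gamma:=e^\gamma t_\gamma$. Then
$\fB$ is spanned by $T$ and the $e_\gamma$, and
\begin{equation}\label{eq:block}
[e_\gamma,e_\delta]=\det(\gamma,\delta)\,e_{\gamma+\delta}\,.
\end{equation}
Thus $\fB$ is a centerless restricted Lie algebra of dimension $p^2+1$. Its derived
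subalgebra is one of the simple Lie algebras of Block \cite{Bl}, and is also known as
$H(2;\uone;\Phi(\tau))^{(1)}$. For $p>3$ the modules used below were studied in
\cite[Section~5]{FSW} by a different method.

\begin{pro}\label{block}
If $p>2$, then $\dim P_\fB(\F)=6p^{p^2-3}$.
\end{pro}

\begin{proof}
The element $(e^\gamma-1)t_\gamma$ acts on $T^*$ by the nilpotent map $A_\gamma\colon
v\mapsto\det(\gamma,v)\gamma$. Let $\alpha,\beta\in\Gamma$ satisfy $\det(\alpha,\beta)=1$,
and let $E,H,F$ be the corresponding standard basis of $\fsl(T^*)=\fsl_2(\F)$. Then
$$A_\alpha=E\,,\qquad A_\beta=-F\,,\qquad A_{\alpha+\beta}=E-F-H\,.$$
So $Q$ maps onto $\fsl_2(\F)$ with a $p$-nilpotent kernel of dimension $p^2-4$. Hence
the irreducible $Q$-modules are the irreducible $\fsl_2(\F)$-modules $V(\lambda)$ of
dimension $\lambda+1$, where $0\le\lambda\le p-1$. For $\lambda<p-1$ the projective cover
of $V(\lambda)$ over $\fsl_2(\F)$ has dimension $2p$ (see \cite{Po}), and then
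$\dim P_Q(V(\lambda))=2p^{p^2-3}$ by \eqref{eq:fong}. Lemma~\ref{derham} gives
$[M(V(0)):\F]=1$ and $[M(V(1)):\F]=2$. In view of \eqref{eq:count}, it remains to show
that $[M(V(\lambda)):\F]=0$ for $\lambda\ge2$.

By \eqref{eq:tensor}, the element $e_{-\gamma}e_\gamma\in u(\fB)$ acts on $M(V(\lambda))^T
\cong V(\lambda)$ as the square of the operator representing $A_\gamma$. It acts as zero on
the trivial module. As taking $T$-invariants is exact, it is enough to find a linear
combination of these squares that is invertible on $V(\lambda)$.

In the usual weight basis $v_0,\dots,v_\lambda$ the operators $E^2F^2$ and $F^2E^2$ are
diagonal. The first is non-zero on $v_i$ for $i\le\lambda-2$, and the second for $i\ge2$.
These operators are products of two of our squares, and such products also act as zero on
the trivial module, so we may use them as well. For $\lambda\ge3$ a suitable linear
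combination of $E^2F^2$ and $F^2E^2$ is invertible. Finally, $V(2)$ is the adjoint module,
and $(\ad A_\gamma)^2(v)=-2\operatorname{tr}(A_\gamma v)A_\gamma$. The sum of these operators
over $\gamma\in\{\alpha,\beta,\alpha+\beta\}$ is invertible, because the three $A_\gamma$
form a basis and the trace form is non-degenerate.
\end{proof}

\section{Roots of critical restricted Lie algebras}

Let $L$ be a restricted Lie algebra, and let $T$ be a torus of dimension $r:=\mt(L)$.
Its centralizer $H$ is nilpotent, and $T$ is the set of semisimple elements of $H$. The
characters
$$\Gamma=\Gamma(T):=\{\gamma\in T^*\mid\gamma(t^{[p]})=\gamma(t)^p\mbox{ for all }t\in T\}$$
form an $\F_p$-space of dimension $r$, and $L=\bigoplus_{\gamma\in\Gamma}L_\gamma$ with
$L_0=H$. For a subspace $\Delta$ of $\Gamma$ the \emph{section} $L(\Delta):=
\bigoplus_{\gamma\in\Delta}L_\gamma$ is the centralizer of the torus $T_\Delta:=
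\{t\in T\mid\delta(t)=0\mbox{ for all }\delta\in\Delta\}$. If $\Delta=\F_p\alpha$, we write
$L(\alpha)$ and $T_\alpha$.

For $h\in H$ put $\gamma(h):=\gamma(h_{\mathrm{ss}})$. This is the only eigenvalue of $h$
on any weight space of weight $\gamma$. It is additive in $\gamma$, but in general it need
not be linear in $h$. For $x\in L_\gamma$ the element $x^{[p]}$ lies in $H$ and commutes
with $x$. Therefore
\begin{equation}\label{eq:self}
\gamma(x^{[p]})=0\quad\mbox{ for every }x\in L_\gamma\,.
\end{equation}

\begin{lem}\label{solv}
Let $K$ be a solvable $p$-subalgebra of $L$ containing $T$, and let $\Delta$ be a non-zero
subspace of $\Gamma$. Then there is a proper subspace $\Delta'$ of $\Delta$ such that
$$\delta([K_\gamma,K_{-\gamma}])=0\quad\mbox{ and }\quad\delta(x^{[p]})=0$$
for all $\delta\in\Delta$, $\gamma\in\Delta\setminus\Delta'$, and $x\in K_\gamma$.
\end{lem}

\begin{proof}
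We may replace $K$ by $K\cap L(\Delta)$, so that $T_\Delta$ is central in $K$. Let
$J/T_\Delta$ be the largest $p$-nilpotent $p$-ideal of $K/T_\Delta$. Every $\delta\in\Delta$
vanishes on $J\cap H$, and in particular $J\ne K$. The solvable algebra $K/J$ has a non-zero
abelian $p$-ideal, and this ideal contains an element $a$ that is not $p$-nilpotent. Since
$(\ad a)^2=0$, the element $a^{[p]}$ is central in $K/J$. So it has a preimage in $K\cap H$.
A sufficiently high $p$-power $c$ of this preimage lies in $T\setminus T_\Delta$ and satisfies
$[c,K]\subseteq J$. Put $\Delta':=\{\gamma\in\Delta\mid\gamma(c)=0\}$. For $\gamma\in\Delta
\setminus\Delta'$ we get $K_\gamma=[c,K_\gamma]\subseteq J$, and the assertion follows.
\end{proof}

Assume now that $L$ is critical. We put
$$\g:=[L,L]\,,\qquad\g_0:=\g\cap H\,,\qquad I_\gamma:=[L_\gamma,L_{-\gamma}]\quad(\gamma\ne0)\,.$$
Then $L=H+\g$, and $\g_0$ and the $I_\gamma$ are ideals of $H$. Let $\Delta$ be a proper
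subspace of $\Gamma$. As $L$ has trivial center, $L(\Delta)$ is a proper subalgebra, and so it
is solvable. If $N:=\sum_{\gamma\notin\Delta}L_\gamma$, then $N+[N,N]$ is a non-zero ideal of
$L$ contained in $\g$, and hence equal to $\g$. Thus
\begin{equation}\label{eq:schue}
\g_0=\sum_{\gamma\notin\Delta}I_\gamma\quad\mbox{ for every proper subspace }\Delta\mbox{ of }\Gamma\,.
\end{equation}
This observation, and the way it is used at the end of the next proof, go back to Schue
\cite{Sch}.

\begin{pro}\label{nil}
Let $p>2$, and let $L$ be critical with $r\ge2$. Then every $\gamma\in\Gamma$ is linear on
$H$ and vanishes on $\g_0$.
\end{pro}

\begin{proof}
For $\mu\in\Gamma$ choose an irreducible $H$-module $E_\mu$ on which $T$ acts by $\mu$. By
Engel's theorem, $\mu$ vanishes on an ideal of $H$ if and only if this ideal annihilates
$E_\mu$. In particular, if $\mu$ vanishes on several ideals, then it vanishes on their sum.
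The $1$-sections are solvable, so Lemma~\ref{solv} gives
\begin{equation}\label{eq:one}
\gamma(I_\gamma)=0\quad\mbox{ for every }\gamma\ne0\,.
\end{equation}
We claim that for linearly independent $\alpha,\beta\in\Gamma$
\begin{equation}\label{eq:claim}
\alpha(I_\beta)=0\quad\mbox{ or }\quad\beta(I_\alpha)=0\,.
\end{equation}
If $r\ge3$, this follows from Lemma~\ref{solv} for the solvable section $L(\F_p\alpha+\F_p\beta)$.

Let $r=2$. If $\gamma,\delta$ are linearly independent, then both vanish on the ideal
$[I_\gamma,I_\delta]\subseteq I_\gamma\cap I_\delta$, and so all of $\Gamma$ does. By
\eqref{eq:schue} for $\Delta=\F_p\gamma$, the ideal $[I_\gamma,\g_0]$ annihilates every $E_\mu$.
Hence so does $[\g_0,\g_0]$. Consequently, every $\mu$ is linear on $\g_0$, and $[\g_0,\g_0]$
consists of $p$-nilpotent elements. It follows that each non-zero $\g_0$-quotient of $L_\mu$
contains a common eigenvector for $\g_0$, necessarily of weight $\mu$.

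Suppose that \eqref{eq:claim} fails. Then $N_\alpha:=\{x\in L_\alpha\mid\beta([x,L_{-\alpha}])=0\}$
is a proper subspace of $L_\alpha$. It is $\g_0$-invariant because $\beta([\g_0,\g_0])=0$. Choose
$x\in L_\alpha\setminus N_\alpha$ that is a common eigenvector modulo $N_\alpha$, and choose
$x'\in L_{-\alpha}$ such that $h:=[x,x']$ satisfies $\beta(h)\ne0$. In the same way choose
$y\in L_\beta$ and $y'\in L_{-\beta}$, where $h':=[y,y']$ satisfies $\alpha(h')\ne0$. Then
\begin{equation}\label{eq:sym}
\alpha([[h,y],y'])=\beta(h)\alpha(h')=\beta([[h',x],x'])\,.
\end{equation}
Put $a:=[[x,y],[x',y']]\in I_{\alpha+\beta}$ and $b:=[[x,y'],[x',y]]\in I_{\alpha-\beta}$. The
Jacobi identity yields
$$[[h,y],y']=a+b+[x,[[x',y],y']]-[x',[[x,y],y']]\in a+b+I_\alpha\,.$$
Interchanging $(x,x')$ and $(y,y')$ fixes $a$ and changes the sign of $b$. So $[[h',x],x']\in
a-b+I_\beta$. By \eqref{eq:one} we have $\beta(a)=-\alpha(a)$ and $\beta(b)=\alpha(b)$. Hence the
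two outer terms of \eqref{eq:sym} are $\alpha(a+b)$ and $-\alpha(a+b)$. As $p>2$, this contradicts
$\beta(h)\alpha(h')\ne0$, and \eqref{eq:claim} is proved.

Now let $r\ge2$ be arbitrary, and suppose that $\Delta_0:=\{\gamma\in\Gamma\mid\gamma(\g_0)=0\}$
is a proper subspace. By \eqref{eq:schue} there is $\alpha\notin\Delta_0$ such that $\Delta_1:=
\{\gamma\in\Gamma\mid\gamma(I_\alpha)=0\}$ is a proper subspace as well. Note that $\alpha\in
\Delta_1$. For every $\beta\notin\Delta_1$ we get $\alpha(I_\beta)=0$ from \eqref{eq:claim}. Then
\eqref{eq:schue} for $\Delta_1$ shows that $\alpha(\g_0)=0$, a contradiction.

Thus $\g_0$ annihilates every $E_\gamma$. Since $[H,H]\subseteq\g_0$, the module $E_\gamma$ is
one-dimensional, and $\gamma$ is linear on $H$.
\end{proof}

\section{Critical restricted Lie algebras in odd characteristic}

Until Theorem~\ref{crit} we assume that $p>2$ and that $L$ is critical with $r=\mt(L)\ge2$. Let
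$\g^\perp$ be the space of linear forms on $L$ that vanish on $\g=[L,L]$. For $\lambda\in\g^\perp$
define
$$\sigma_\lambda(z):=\lambda(z^{[p]})^{1/p}\quad\mbox{ for }z\in L\,.$$
By Jacobson's formula, $\sigma_\lambda$ is a linear form on $L$. Clearly $\sigma_{\lambda+\eta^p\mu}
=\sigma_\lambda+\eta\sigma_\mu$ for $\eta\in\F$.

Let $T$ be any torus of dimension $r$, with centralizer $H$. By Proposition~\ref{nil}, each
$\gamma\in\Gamma(T)$ extends uniquely from $H$ to an element of $\g^\perp$. Conversely, if
$\lambda\in\g^\perp$ agrees with $\sigma_\lambda$ on $H$, then $\lambda$ vanishes on the
$p$-nilpotent elements of $H$, and so it arises in this way. We therefore identify
\begin{equation}\label{eq:gamma}
\Gamma(T)=\{\lambda\in\g^\perp\mid\sigma_\lambda=\lambda\mbox{ on }H\}\,.
\end{equation}
This places the roots of all tori of dimension $r$ in one vector space. By \eqref{eq:self},
$\sigma_\gamma(L_\gamma)=0$ for every $\gamma\in\Gamma(T)$.

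For non-zero $\alpha,\beta\in\Gamma(T)$ write $\alpha\to\beta$ if $\sigma_\beta(L_{i\alpha})\ne0$
for some $i\in\F_p^\times$. Equivalently, $\sigma_\beta$ and $\beta$ differ on $L(\alpha)$. This
relation depends only on the lines $\F_p\alpha$ and $\F_p\beta$. It forces them to be distinct,
since $\sigma_\alpha=\alpha$ on $L(\alpha)$.

We need the following form of the toral switching of Winter, Wilson, and Premet (see
\cite[Section~2.1]{PS}). Fix a power $q\ge\dim L$ of $p$.

\begin{lem}\label{switch}
Let $0\ne\alpha\in\Gamma(T)$, let $x\in L_\alpha$, and let $t\in T$ be toral with $\alpha(t)=1$.
For $s\in\F$ put $z_s:=t+sx$ and $T(s):=T_\alpha+\langle(z_s)_{\mathrm{ss}}\rangle_p$.
\begin{enumerate}
\item[(1)] $T(s)$ is a torus of dimension $r$. Its centralizer $H(s)$ is the Fitting null component
of $\ad z_s$ on $L(\alpha)$. Every non-zero $\gamma\in\Gamma(T)$ with $\alpha\not\to\gamma$ belongs
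to $\Gamma(T(s))$; in particular, $\alpha$ does.
\item[(2)] Let $\gamma\in\Gamma(T)$. For each solution $\xi\in\F$ of $\xi^p-\xi=s^p\sigma_\gamma(x)^p$
there is a unique $\gamma_{s,\xi}\in\Gamma(T(s))$ that agrees with $\gamma$ on $T_\alpha$ and has the
value $\xi$ at $t$. These $p$ forms make up a coset of $\F_p\alpha$.
\item[(3)] For $y\in L_\gamma$ the vector $y_{s,\xi}:=y-(\ad z_s-\xi)^{(p-1)q}(y)$ lies in the weight
space of $T(s)$ of weight $\gamma_{s,\xi}$. Moreover, $y_{0,\gamma(t)}=y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): As $\sigma_\alpha=\alpha$ on $L(\alpha)$, we have $\alpha(z_s^{[p]^n})=1$ for all $n$. So the
torus $T(s)$ properly contains $T_\alpha$ and has dimension $r$. Its centralizer is as stated, and
the last assertion follows from \eqref{eq:gamma} and $H(s)\subseteq L(\alpha)$.

(2): The elements $\lambda\in\Gamma(T(s))$ that agree with $\gamma$ on $T_\alpha$ form a coset of
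$\F_p\alpha$. The element $x^{[p]}$ lies in $H\cap H(s)$, and its semisimple part lies in $T_\alpha$.
Hence $\lambda(x^{[p]})=\gamma(x^{[p]})$. Jacobson's formula gives $z_s^{[p]}=z_s+s^px^{[p]}$. Applying
$\lambda$, we see that $\lambda(t)=\lambda(z_s)$ solves the equation for $\xi$. The $p$ values
$\lambda(t)$ are distinct, so they are all the solutions.

(3): By (2), the $T_\alpha$-weight space $\bigoplus_iL_{\gamma+i\alpha}$ is the sum of the
$T(s)$-weight spaces of the weights $\gamma_{s,\xi+i}$, $i\in\F_p$. These are the generalized eigenspaces
of $\ad z_s$ for the eigenvalues $\xi+i$, and $1-(\ad z_s-\xi)^{(p-1)q}$ is the projection onto the one
with $i=0$.
\end{proof}

\begin{pro}\label{cycle}
There are a torus $T$ of dimension $r$ and non-zero $\alpha,\beta\in\Gamma(T)$ with
$\alpha\to\beta\to\alpha$. Moreover, $r=2$.
\end{pro}

\begin{proof}
For any $T$ and any non-zero $\beta\in\Gamma(T)$ there is an $\alpha$ with $\alpha\to\beta$. Otherwise
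$\sigma_\beta=\beta$ on $L$, and $\Ker\beta$ would be a $p$-ideal of codimension one. Hence there is a
cycle
$$\alpha_1\to\alpha_2\to\cdots\to\alpha_n\to\alpha_{n+1}=\alpha_1\,,\qquad n\ge2\,.$$
Choose the torus and the cycle so that $n$ is minimal. After rescaling the $\alpha_i$, there are
$x_i\in L_{\alpha_i}$ with $\sigma_{\alpha_{i+1}}(x_i)=1$.

Suppose that $n\ge3$, and apply Lemma~\ref{switch} with $\alpha:=\alpha_1$ and $x:=x_1$. By minimality,
$\alpha_1\not\to\alpha_i$ for $i\ne2$. So these $\alpha_i$ lie in $\Gamma(T(s))$ for every $s$. For
$3\le i\le n$ the expression $\sigma_{\alpha_{i+1}}((x_i)_{s,\alpha_i(t)})$ is a polynomial in $s$ with
constant term $1$. For $\gamma=\alpha_2$ the pairs $(s,\xi)$ in Lemma~\ref{switch}(2) are
$$(s,\xi)=(\eta^p-\eta,\ \alpha_2(t)+\eta^p)\,,\qquad\eta\in\F\,,$$
and $\sigma_{\alpha_3}((x_2)_{s,\xi})$ is a polynomial in $\eta$ with constant term $1$. Hence for all but
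finitely many $s$ we have, relative to $T(s)$,
$$\lambda\to\alpha_3\to\cdots\to\alpha_n\to\alpha_1$$
for each of the $p$ non-zero forms $\lambda=(\alpha_2)_{s,\xi}$. Two of these forms have difference
$\alpha_1$. Since $\sigma_\lambda$ is additive in $\lambda$, the relation $\alpha_n\to\alpha_1$ implies
$\alpha_n\to\lambda$ for one of them. This is a cycle of length $n-1$, a contradiction.

Thus $n=2$. By Lemma~\ref{solv}, the section $L(\F_p\alpha_1+\F_p\alpha_2)$ is not solvable, and therefore
$r=2$.
\end{proof}

Fix $T$ as in Proposition~\ref{cycle}, and put $\Gamma:=\Gamma(T)$. We identify $T$ with $\Hom(\Gamma,\F)$
and form the algebra $\fB$ of Section~2. Define a linear map $\sigma\colon L\to T$ by $\gamma(\sigma(z))=
\sigma_\gamma(z)$ for all $\gamma\in\Gamma$. Then $\sigma$ is the identity on $T$, it vanishes on $\g_0$, and
$\sigma(L_\gamma)\subseteq T_\gamma$ for $\gamma\ne0$. So we obtain a homomorphism of $T$-modules
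$$\Psi\colon L\to\fB\,,\qquad\Psi(z):=e^\gamma\sigma(z)\quad\mbox{ for }z\in L_\gamma\,.$$

\begin{lem}\label{key}
Suppose that $\alpha\to\beta$ for some $\beta$. After replacing $\alpha$ by a non-zero multiple, there is
$x\in L_\alpha$ such that $\sigma(x)\ne0$ and
\begin{equation}\label{eq:key}
\Psi([x,y])=[\Psi(x),\Psi(y)]\quad\mbox{ for every }y\in L\,.
\end{equation}
\end{lem}

\begin{proof}
Put $R:=L(\alpha)\cap\Ker\alpha$ and $R_0:=R\cap H$. Since $\sigma_\alpha=\alpha$ on $L(\alpha)$, the
subspace $R$ is a $p$-ideal of $L(\alpha)$, and the quotient is a one-dimensional torus. So $\mt(R)=1$ by
\eqref{eq:fong}. The central torus $T_\alpha$ therefore contains all semisimple elements of $R$, and $R$
is nilpotent by Engel's theorem.

The terms $R=R^1\supseteq R^2\supseteq\cdots$ of the lower central series are ideals of $L(\alpha)$. Let
$m$ be maximal such that $\sigma(R^m\cap L_{i\alpha})\ne0$ for some $i\in\F_p^\times$. We may assume that
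$i=1$. Choose $x\in R^m\cap L_\alpha$ with $\sigma(x)\ne0$, and put $Z:=R^{m+1}$. As $Z\cap H\subseteq\g_0$,
we have
$$[x,R]\subseteq Z\subseteq\g\,,\qquad\sigma(Z)=0\,,\qquad\Psi(Z)=0\,.$$
The space $\Psi(R)$ lies in the abelian subalgebra $\bigoplus_ie^{i\alpha}T_\alpha$. So both sides of
\eqref{eq:key} vanish for $y\in R$. The identity is clear for $y\in T$, and hence it holds on $L(\alpha)$.

Now let $y\in L_\gamma$ with $\gamma\notin\F_p\alpha$. Then $\sigma_\gamma(x)\ne0$. Since \eqref{eq:key} is
linear in $x$, we may assume that $\sigma_\gamma(x)=1$. We apply Lemma~\ref{switch} with the toral element
$t$ given by $\alpha(t)=1$ and $\gamma(t)=0$. For $\eta\in\F$ put
$$s:=\eta^p-\eta\,,\qquad\xi:=\eta^p\,,\qquad\lambda:=\gamma+\eta^p\alpha\in\g^\perp\,.$$
We have $L(\alpha)=\F z_s\oplus R$, and $z_s$ acts on $R/Z$ as $t$ does. Therefore
$$H(s)\subseteq\F z_s+R_0+Z\,.$$
The forms $\lambda$ and $\sigma_\lambda=\sigma_\gamma+\eta\sigma_\alpha$ both vanish on $Z$, and both agree
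with $\gamma$ on $R_0$. Moreover, $\sigma_\lambda(z_s)=s+\eta=\eta^p=\lambda(z_s)$. By \eqref{eq:gamma},
$\lambda\in\Gamma(T(s))$, and so $\lambda=\gamma_{s,\xi}$. Now \eqref{eq:self} for the torus $T(s)$ gives
$$(\sigma_\gamma+\eta\sigma_\alpha)(y_{s,\xi})=0\quad\mbox{ for every }\eta\in\F\,.$$
This is a polynomial identity in $\eta$. Modulo $\eta^2$ we have $\ad z_s-\xi\equiv\ad t-\eta\ad x$. Since
$[t,y]=0$ and $[t,[x,y]]=[x,y]$, it follows that $y_{s,\xi}\equiv y+\eta[x,y]$. Comparing the coefficients
of $\eta$, we find
$$\sigma_\gamma([x,y])=-\sigma_\alpha(y)\,.$$
By \eqref{eq:witt}, $[\Psi(x),\Psi(y)]=e^{\alpha+\gamma}w$ with $w:=\sigma(y)-\sigma_\alpha(y)\sigma(x)$, and
$\gamma(w)=-\sigma_\alpha(y)$. Both $w$ and $\sigma([x,y])$ lie in the line $T_{\alpha+\gamma}$, on which
$\gamma$ is injective. Hence they are equal, and this is \eqref{eq:key}.
\end{proof}

\begin{thm}\label{crit}
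Let $L$ be a critical restricted Lie algebra over an algebraically closed field of characteristic $p>2$.
\begin{enumerate}
\item[(1)] If $\mt(L)\ge2$, then $\mt(L)=2$ and $L\cong\fB$.
\item[(2)] If $\mt(L)\le1$, then $L\cong\fsl_2(\F)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1): By Proposition~\ref{cycle} and Lemma~\ref{key}, we have $\mt(L)=2$, and there are a basis $\alpha,\beta$
of $\Gamma$ and elements $x\in L_\alpha$, $x'\in L_\beta$ that both satisfy \eqref{eq:key}, with
$\beta(x^{[p]})\ne0$ and $\alpha(x'^{[p]})\ne0$. Consider
$$K:=\{a\in L\mid\Psi\circ\ad a=\ad b\circ\Psi\mbox{ for some }b\in\fB\}\,.$$
This is a $p$-subalgebra containing $T$, $x$, and $x'$. By Lemma~\ref{solv} for $\Delta=\Gamma$, it is not
solvable. As $L$ is critical, $K=L$.

It follows that $\Ker\Psi$ is an ideal of $L$. It does not contain $x$, so it meets the simple algebra $\g$
trivially. Hence it is central, and therefore zero. The image of $\Psi$ contains $T$ and is invariant under
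$\ad e_\alpha$ and $\ad e_\beta$, so it equals $\fB$ by \eqref{eq:block}. Thus $\Psi$ is bijective, and
conjugation by $\Psi$ maps $\ad L$ into $\ad\fB$. Since $L$ and $\fB$ are centerless and have the same
dimension, they are isomorphic as restricted Lie algebras.

(2): As $L$ is not nilpotent, $\mt(L)=1$, and so $[L,L]$ is simple of absolute toral rank one. For $p>3$ such
an algebra is isomorphic to $\fsl_2(\F)$, $W(1;\uone)$, or $H(2;\uone)^{(2)}$ (see \cite{Pr} or
\cite[Chapter~9]{StrII}). For $p=3$ it is isomorphic to $\fsl_2(\F)$ or $\mathfrak{psl}_3(\F)$ (see
\cite[Theorem~6.5]{Sk}). Each of these algebras is restricted and contains $\fsl_2(\F)$ as a $p$-subalgebra.
Hence $L=[L,L]$, and $L\cong\fsl_2(\F)$ because $L$ is critical.
\end{proof}

\section{The optimal upper bound for the $0$-PIM}

In this section $\F$ is an arbitrary field of characteristic $p>0$. Consider chains
$$0=K_0\subseteq K_1\subseteq\cdots\subseteq K_n=L$$
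in which each $K_{i-1}$ is a $p$-ideal of $K_i$. Let $c(L)$ be the largest number of non-solvable factors
$K_i/K_{i-1}$ in such a chain. Thus $c(L)=0$ exactly when $L$ is solvable.

\begin{thm}\label{main}
Let $L$ be a finite-dimensional restricted Lie algebra over a field $\F$ of characteristic $p>0$. Then
$$\dim P_L(\F)\le\Bigl(\frac2p\Bigr)^{c(L)}p^{\dim L-\mt(L)}\,.$$
In particular, $\dim P_L(\F)\le2p^{\dim L-\mt(L)-1}$ if $L$ is not solvable. For every $p$ and every value
of $c(L)$ there is a restricted Lie algebra for which the displayed bound is attained.
\end{thm}

\begin{proof}
Extending $\F$ to its algebraic closure does not change $\dim P_L(\F)$, since the trivial module is absolutely
irreducible. It does not decrease $\mt(L)$ or $c(L)$. So we may assume that $\F$ is algebraically closed. By
Lemma~\ref{rho}(1) and (3), it suffices to prove that $\varrho(L)\le2/p$ for non-solvable $L$.

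For $p=2$ this is Lemma~\ref{rho}(1). For $p>2$ we may assume by Lemma~\ref{red} that $L$ is critical, and we
apply Theorem~\ref{crit}. If $L\cong\fsl_2(\F)$, then $\varrho(L)=2p/p^2=2/p$. Otherwise $L\cong\fB$ and
$\mt(L)=2$, and Proposition~\ref{block} gives
$$\varrho(L)=\frac{6p^{p^2-3}}{p^{p^2-1}}=\frac6{p^2}\le\frac2p\,.$$

By Lemma~\ref{rho}(3), equality holds for direct sums of copies of $\fsl_2(\F)$ if $p>2$. If $p=2$, it holds for
direct sums of copies of the algebra $\fW(1;2)$ from the example in \cite[Section~6]{FSW}.
\end{proof}

For a linear form $\chi$ on $L$ and an $L$-module $M$ with $p$-character $\chi$, let $P_L(M)$ denote the
projective cover of $M$ over the reduced enveloping algebra $u(L,\chi)$.

\begin{cor}\label{chi}
Every $L$-module $M$ with a $p$-character satisfies
$$\dim P_L(M)\le\Bigl(\frac2p\Bigr)^{c(L)}(\dim M)\,p^{\dim L-\mt(L)}\,.$$
\end{cor}

\begin{proof}
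If $\chi$ is the $p$-character of $M$, then $P_L(\F)\otimes M$ is a projective $u(L,\chi)$-module that maps
onto $M$.
\end{proof}

\begin{cor}\label{odd}
For a finite-dimensional restricted Lie algebra $L$ over a field of characteristic $p>2$ the following
statements are equivalent:
\begin{enumerate}
\item[(1)] $L$ is solvable.
\item[(2)] $L$ has maximal $0$-PIM.
\item[(3)] $P_L(\F)\cong u(L)\otimes_{u(T)}\F$ for some torus $T$ of $L$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are \cite[Theorem~2.2 and Corollary~1.3]{FSW}. If (3)
holds, then $\dim P_L(\F)\ge p^{\dim L-\mt(L)}$, and Theorem~\ref{main} yields $c(L)=0$.
\end{proof}

\noindent{\bf Remark.} Corollary~\ref{odd} does not depend on the classification results quoted for
Theorem~\ref{crit}(2). Indeed, it only requires $\varrho(L)<1$ for critical $L$. If $\mt(L)=1$, this can be seen
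as in \cite{FSW}. By Engel's theorem some $x\in[L,L]$ is not $p$-nilpotent. Then $\langle x_{\mathrm{ss}}\rangle_p$
is a torus of maximal dimension, and it annihilates the vector $x$ of the non-trivial irreducible module $[L,L]$.
By \cite[Lemma~6.1]{FSW}, $L$ does not have maximal $0$-PIM.

Note also that for $p=3$ both critical algebras attain the bound of Theorem~\ref{main}.

\section{Maximal $0$-PIM in characteristic two}

Let $\F$ be algebraically closed of characteristic two, and let $(\cdot,\cdot)$ be the standard symmetric
bilinear form on $U:=\F^3$. Let $\Gamma$ be a finite additive subgroup of $U$. In the setting of Section~2 we now
define $t_\gamma\in T$ by $\delta(t_\gamma):=(\gamma,\delta)$, and put $e_\gamma:=e^\gamma t_\gamma$. Then $e_0=0$,
and by \eqref{eq:witt}
$$[e_\gamma,e_\delta]=(\gamma,\delta)\,e_{\gamma+\delta}\,.$$
Hence $\fP(\Gamma):=T+\sum_\gamma\F e_\gamma$ is a $2$-subalgebra of $\Der(\F[\Gamma])$. Brackets defined by
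symmetric forms in characteristic two occur in the work of Kaplansky \cite{Ka} and Lin \cite{Lin}.

\begin{thm}\label{two}
For every finite additive subgroup $\Gamma$ of $\F^3$ the restricted Lie algebra $\fP(\Gamma)$ has maximal $0$-PIM.
The same holds for every subalgebra of $\fP(\Gamma)$ that contains $T$.
\end{thm}

\begin{proof}
Put $L:=\fP(\Gamma)$, and assume first that $\Gamma$ spans $U$. The inclusion $\Gamma\subseteq U$ extends to a
linear surjection $T^*\to U$. The element $(e^\gamma-1)t_\gamma$ of $Q$ annihilates its kernel and acts on $U$ by the
symmetric matrix $v\mapsto(\gamma,v)\gamma$. So there is a restricted homomorphism with $2$-nilpotent kernel from $Q$
to the restricted Lie algebra $\fS$ of symmetric $3\times3$ matrices. Every irreducible $Q$-module is therefore a
composition factor of $u(\fS)$, and hence of some irreducible $\fS$-module.

The algebra $\fS$ is the direct sum of the torus of scalar matrices and the ideal of matrices of trace zero. The latter
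is the minimal $2$-envelope of the three-dimensional simple Lie algebra of alternating matrices, and so it is isomorphic
to $\fW(1;2)$. By \cite[Section~6]{FSW} it has two irreducible modules. Hence $\fS$ has four. These are the $\Lambda^iU$
for $0\le i\le3$, which are irreducible and are distinguished by their dimensions and the action of the identity matrix.

Consequently, Lemma~\ref{derham} applies to every irreducible $Q$-module, and \eqref{eq:count} gives
$$\dim P_L(\F)=\sum_V\dim P_Q(V)\cdot\dim V=\dim u(Q)=2^{\dim L-\dim T}\,.$$
By Lemma~\ref{rho}(1), we conclude that $\mt(L)=\dim T$ and $\varrho(L)=1$. The assertion on subalgebras follows from
Lemma~\ref{rho}(2).

In general, choose a finite subgroup $\Gamma'\supseteq\Gamma$ that spans $U$, with torus $T'$. The section of
$\fP(\Gamma')$ belonging to $\Gamma$ stabilizes $\F[\Gamma]$, and restriction maps it onto $\fP(\Gamma)$. So every
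subalgebra of $\fP(\Gamma)$ containing $T$ is a quotient of a subalgebra of $\fP(\Gamma')$ containing $T'$, and
Lemma~\ref{rho}(3) completes the proof.
\end{proof}

\noindent{\bf Example.} Let $\Gamma\subseteq\F\times0\times0$ have order $2^n$. The elements $u_\gamma:=
\gamma^{-1}e_\gamma$ for $\gamma\ne0$ satisfy $[u_\gamma,u_\delta]=(\gamma+\delta)u_{\gamma+\delta}$ whenever
$\gamma\ne\delta$, and $\fP(\Gamma)$ is a restricted Zassenhaus algebra. For these algebras the first assertion of
Theorem~\ref{two} is due to Lancellotti and Weigel \cite{LW}.

The theorem also covers simple Lie algebras of other kinds. Choose $a_1,\dots,a_5\in\F^\times$ with $\sum_ia_i^{-1}=0$.
Give $\F^5$, with standard basis $\varepsilon_1,\dots,\varepsilon_5$, the form $\sum_ia_ix_iy_i$. The vector
$w:=\sum_ia_i^{-1}\varepsilon_i$ is isotropic. The space $w^\perp/\F w$ is non-degenerate of dimension three, and so it
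is isometric to $U$. Let $\Gamma$ be generated by the images of the vectors $\varepsilon_i+\varepsilon_j$, and let
$e_{ij}$ be the corresponding elements of $\fP(\Gamma)$. For distinct $i,j,k,l$ we have
$$[e_{ij},e_{jk}]=a_je_{ik}\,,\qquad[e_{ij},e_{kl}]=0\,.$$
Thus the elements $e_{ij}/\sqrt{a_ia_j}$ span a copy $\g$ of the simple Lie algebra of alternating $5\times5$ matrices.
Theorem~\ref{two} applies to $T+\g$, in which $\g$ is an ideal. By Lemma~\ref{rho}(3), the minimal $2$-envelope of $\g$
has maximal $0$-PIM. Since $\dim\g=10$ is not of the form $2^n-1$, this is not a Zassenhaus algebra.

\begin{thebibliography}{StrII}

\bibitem[Bl]{Bl}
R. Block, \emph{New simple Lie algebras of prime characteristic}, Trans. Amer. Math. Soc. \textbf{89} (1958), 421--449.

\bibitem[FSW]{FSW}
J. Feldvoss, S. Siciliano, and Th. Weigel, \emph{Restricted Lie algebras with maximal $0$-PIM}, Transform. Groups
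\textbf{21} (2016), 377--398; arXiv:1407.1902.

\bibitem[Ka]{Ka}
I. Kaplansky, \emph{Some simple Lie algebras of characteristic $2$}, in: Lie Algebras and Related Topics, Lecture Notes
in Math. \textbf{933}, Springer, Berlin, 1982, 127--129.

\bibitem[LW]{LW}
B. Lancellotti and Th. Weigel, \emph{The projective indecomposable modules for the restricted Zassenhaus algebras in
characteristic $2$}, arXiv:1409.4310.

\bibitem[Lin]{Lin}
L. Lin, \emph{Non-alternating Hamiltonian algebra $P(n,m)$ of characteristic two}, Comm. Algebra \textbf{21} (1993),
399--411.

\bibitem[MW]{MW}
G. Malle and Th. Weigel, \emph{Finite groups with minimal $1$-PIM}, Manuscripta Math. \textbf{126} (2008), 315--332.

\bibitem[Po]{Po}
R. D. Pollack, \emph{Restricted Lie algebras of bounded type}, Bull. Amer. Math. Soc. \textbf{74} (1968), 326--331.

\bibitem[Pr]{Pr}
A. Premet, \emph{A generalization of Wilson's theorem on Cartan subalgebras of simple Lie algebras}, J. Algebra
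\textbf{167} (1994), 641--703.

\bibitem[PS]{PS}
A. Premet and H. Strade, \emph{Classification of finite dimensional simple Lie algebras in prime characteristics},
Contemp. Math. \textbf{413} (2006), 185--214; arXiv:math/0601380.

\bibitem[Sch]{Sch}
J. R. Schue, \emph{Cartan decompositions for Lie algebras of prime characteristic}, J. Algebra \textbf{11} (1969), 25--52.

\bibitem[Sh]{Sh}
G. Shen, \emph{Graded modules of graded Lie algebras of Cartan type. I. Mixed products of modules}, Sci. Sinica Ser. A
\textbf{29} (1986), 570--581.

\bibitem[Sk]{Sk}
S. Skryabin, \emph{Toral rank one simple Lie algebras of low characteristics}, J. Algebra \textbf{200} (1998), 650--700.

\bibitem[Str]{Str}
H. Strade, \emph{The classification of the simple modular Lie algebras: VI. Solving the final case}, Trans. Amer. Math.
Soc. \textbf{350} (1998), 2553--2628.

\bibitem[StrI]{StrI}
H. Strade, \emph{Simple Lie Algebras over Fields of Positive Characteristic. I. Structure Theory}, de Gruyter, Berlin, 2004.

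\bibitem[StrII]{StrII}
H. Strade, \emph{Simple Lie Algebras over Fields of Positive Characteristic. II. Classifying the Absolute Toral Rank Two
Case}, de Gruyter, Berlin, 2009.

\bibitem[SF]{SF}
H. Strade and R. Farnsteiner, \emph{Modular Lie Algebras and Their Representations}, Marcel Dekker, New York, 1988.

\bibitem[Wil]{Wil}
W. Willems, \emph{On the projectives of a group algebra}, Math. Z. \textbf{171} (1980), 163--174.

\end{thebibliography}

\end{document}
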